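\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Gg}{\mathfrak{g}}
\newcommand{\Hh}{\mathfrak{h}}
\newcommand{\Ll}{\mathfrak{l}}
\newcommand{\Zz}{\mathfrak{z}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}

\title{The commuting scheme of $\mathfrak{g}_2$ and a Hilbert series formula in rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, with no machine computation, of Goyal's theorem that the commuting scheme of $\mathfrak{g}_2$ in characteristic zero is reduced, Cohen-Macaulay and normal, with an explicit Hilbert series and degree $1825$. Everything is deduced from two short exact sequences of Koszul homology modules and the symmetry that exchanges the two commuting elements. The proof applies to every semisimple Lie algebra of rank two and gives a closed formula for the Hilbert series. For $\mathfrak{g}_2$ it also gives Cohen-Macaulayness, reducedness and the Hilbert series in all characteristics $p\geq5$ at once.
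\end{abstract}

\maketitle

\section{Introduction}

The commuting scheme $\cc(\Gg)$ of a Lie algebra $\Gg$ is the subscheme of $\Gg\times\Gg$ defined by the quadratic equations $[x,y]=0$. For reductive $\Gg$, it has long been asked whether this scheme is reduced and Cohen-Macaulay.

We recall the results closest to ours, all in characteristic zero. Richardson \cite{Ri} proved that $\cc(\Gg)$ is irreducible, and Popov \cite{Pop} proved that it is smooth in codimension one. Ginzburg \cite{Gin} showed that its normalization is Cohen-Macaulay. Proofs that the scheme itself is normal and Cohen-Macaulay have been put forward in the preprints \cite{Char}, \cite{SXY} (for $\mathfrak{gl}_n$) and \cite{SY}. The last of these treats all reductive $\Gg$ by means of Zhu's categorical local Langlands correspondence. For $\Gg_2$, Goyal \cite{Goy} proved the following more precise statement, in which $\HS$ denotes the Hilbert series of the coordinate ring for its standard grading.

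\begin{theorem}[{\cite[Theorem 1.1]{Goy}}]\label{thm:main}
Over any field $K$ of characteristic $0$, the scheme $\cc(\Gg_2)$ is reduced, Cohen-Macaulay and normal. One has $\HS(\cc(\Gg_2))=H(t)(1-t)^{-16}$, where
\[H(t)=1+12t+64t^2+198t^3+388t^4+492t^5+395t^6+198t^7+64t^8+12t^9+t^{10},\]
and so $\cc(\Gg_2)$ has degree $H(1)=1825$.
\end{theorem}

The proofs in \cite{Goy} start from a Gr\"obner basis computation modulo a system of parameters. The length found there is then matched with the degree, which comes either from the Borel-Weil-Bott theorem or from a second Gr\"obner basis computation. The purpose of this paper is to prove Theorem~\ref{thm:main} by hand. We use none of the results quoted above. Apart from textbook commutative algebra and Lie theory, we need only the finiteness of the number of adjoint orbits in a fiber of the adjoint quotient.

In rank two, the number of equations exceeds the codimension by two, so the Koszul complex of the equations has only three homology modules $\hh_0,\hh_1,\hh_2$. The first is the coordinate ring. We use two facts about them:
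\begin{enumerate}
\item the syzygy $\kappa(x,[x,y])=0$, where $\kappa$ is the Killing form, links them by two short exact sequences;
\item they are symmetric under $x\leftrightarrow y$, although this syzygy is not.
\end{enumerate}
Applied to Betti numbers, these facts give Cohen-Macaulayness. Applied to Hilbert series, they give the following formula.

\begin{theorem}\label{thm:formula}
Let $\Gg$ be a semisimple Lie algebra of rank two and dimension $n=2N+2$ over a field of characteristic $0$. Then
\[
\HS(\cc(\Gg))=\frac{(1+t)^n+t^{N+1}\bigl(N+nt+nt^2+(N+1)t^3\bigr)}{(1+t+t^2)^2\,(1-t)^{n+2}}.
\]
In particular, $\deg\cc(\Gg)=(4^{N+1}+6N+5)/9$.
\end{theorem}

For $\sll_3$, $\mathfrak{so}_5$ and $\Gg_2$ we have $N=3,4,6$, and the degrees are $31$, $117$ and $1825$, in agreement with \cite[Appendix B]{Goy}.

Several ideas below come from earlier work. The Killing form syzygies appear in \cite[\S2]{Goy}, where they show that $\cc(\Gg_2)$ is generically a complete intersection. The final appeal to Serre's criterion is also as in that paper. Dividing the Koszul complex by a syzygy gives the Koszul complex of a module of projective dimension one, whose homology repeats with period two. This was studied by Bruns and Vetter \cite{BV}, who credit earlier work of Herzog-Martsinkovsky and Migliore-Nagel-Peterson. Up to gradings, our description of $M_2$ and $M_3$ in Proposition~\ref{prop:sequences} is a case of \cite[Theorem 5]{BV}; we prove it directly. The dimension estimates of Section~\ref{sec:back} are standard orbit counts, and sharper ones are in \cite{Ri,Pop}. What we have not seen elsewhere is the use of the symmetry (2) against the sequences (1).

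The homological part of the argument is insensitive to the characteristic. In Section~\ref{sec:p} we use it to treat $\Gg_2$ uniformly in all characteristics $p\geq5$, which was left as a problem in \cite[\S1.1]{Goy}.

\subsection{Future directions}
In rank $r$ there are $r+1$ Koszul homology modules, and it would be interesting to know whether the syzygies coming from invariants of higher degree can be used in the same way. We do not address the other results of \cite{Goy}, namely the degree formula in higher rank and the characteristics $2$ and $3$.

\subsection{Structure of the paper}
Section~\ref{sec:back} contains the dimension estimates and sets up the Koszul complex. In Section~\ref{sec:formula} we construct the two exact sequences and prove Theorem~\ref{thm:formula}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Section~\ref{sec:p} deals with positive characteristic.

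\section{Background and notation}\label{sec:back}

Hilbert series are unchanged by extension of the ground field. Reducedness, normality and the Cohen-Macaulay property descend along faithfully flat maps \cite[\S23]{Mat}. We may therefore assume that $K$ is algebraically closed. Until Section~\ref{sec:p}, it has characteristic $0$, and $\Gg$ is a semisimple Lie algebra of rank two with $N$ positive roots. Thus $n:=\dim\Gg=2N+2$ is even. For $\Gg_2$,
\[N=6,\qquad n=14.\]
We write $\cc=\cc(\Gg)$. We denote the centralizer of $x$ by $\Zz(x)$, and put $\Zz(x,y)=\Zz(x)\cap\Zz(y)$.

The tangent space to $\cc$ at $(x,y)$ is the kernel of $(a,b)\mapsto[a,y]+[x,b]$. Since $\kappa$ is invariant and non-degenerate, the image of this map is $\Zz(x,y)^\perp$. Hence
\begin{equation}\label{eq:tangent}
\dim T_{(x,y)}\cc=n+\dim\Zz(x,y).
\end{equation}

\begin{lemma}\label{lem:dim}
\begin{enumerate}
\item[(a)] We have $\dim\cc\leq n+2$.
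\item[(b)] The points of $\cc$ at which $\dim\Zz(x,y)>2$ lie in a subset of dimension at most $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi:\Gg\to\mathbb{A}^2$ be the adjoint quotient. Each fiber of $\chi$ is a finite union of adjoint orbits, and the nilpotent elements form one fiber \cite{Kos}. If $O$ is the orbit of $x$, the commuting pairs with first entry in $O$ form a set of dimension $\dim O+\dim\Zz(x)=n$. So the fibers of the map $\cc\to\mathbb{A}^2$, $(x,y)\mapsto\chi(x)$, have dimension $n$. This proves (a), and it shows that in (b) we may ignore the pairs with $x$ nilpotent.

Suppose then that the semisimple part $x_s$ of $x$ is non-zero and that $\dim\Zz(x,y)>2$. The proper Levi subalgebra $\Ll=\Zz(x_s)$ contains $\Zz(x)$, so it contains $x$, $y$ and $\Zz(x,y)$. It is therefore not a Cartan subalgebra, and since the rank is two, $\Ll\simeq Kx_s\oplus\sll_2$. A non-central element of $\Ll$ has a two-dimensional centralizer in $\Ll$, so $x$ and $y$ both lie in $Kx_s$. Thus $x$ is not regular semisimple and $y\in Kx$. Such pairs form a set of dimension at most $(n-1)+1$.
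\end{proof}

Fix a basis $b_1,\dots,b_n$ of $\Gg$ and write $x=\sum x_ib_i$ and $y=\sum y_ib_i$. Give $R:=K[x_1,\dots,x_n,y_1,\dots,y_n]$ the bigrading with $\deg x_i=(1,0)$ and $\deg y_i=(0,1)$. As $\kappa$ is non-degenerate, $\cc=\Spec\aaa$, where
\[\aaa:=R/I,\qquad I:=(Q_1,\dots,Q_n),\qquad Q_i:=\kappa(b_i,[x,y]).\]
We also put $S:=R/(x_1,\dots,x_n)$. For a bigraded module $M$, the module $M(-a,-b)$ is $M$ with all bidegrees raised by $(a,b)$. The bigraded Hilbert series of $M$ is $\sum\dim M_{(a,b)}\,s^at^b$.

Let $(F,\partial)$ be the Koszul complex of $Q_1,\dots,Q_n$. It is the exterior algebra over $R$ on generators $e_1,\dots,e_n$ of bidegree $(1,1)$, with $\partial e_i=Q_i$. Put $\hh_i:=H_i(F)$, so that $\hh_0=\aaa$. By Lemma~\ref{lem:dim}(a), the ideal $I$ has grade at least $n-2$. The Koszul complex of $n$ generators of an ideal of grade $g$ has no homology above degree $n-g$ \cite[Theorem 1.6.17]{BH}, so
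\begin{equation}\label{eq:vanish}
\hh_i=0\qquad\text{for } i\geq3.
\end{equation}

\begin{lemma}\label{lem:symmetry}
For all $i$ and $j$, the bigraded Hilbert series of $\hh_i$ and of $\Tor^R_j(\hh_i,K)$ are symmetric in $s$ and $t$.
\end{lemma}

\begin{proof}
The involution $x_k\leftrightarrow y_k$ of $R$ sends each $Q_k$ to $-Q_k$. Setting $e_k\mapsto-e_k$ extends it to an automorphism of the complex $F$ that exchanges the two degrees. So it induces a semilinear automorphism of $\hh_i$, and then an automorphism of $\Tor^R_j(\hh_i,K)$, each exchanging the two degrees.
\end{proof}

\section{A closed formula for the Hilbert series}\label{sec:formula}

\subsection{Two exact sequences}
The element $\xi:=\sum x_ie_i\in F_1$ has bidegree $(2,1)$. It is a cycle, because $\partial\xi=\kappa(x,[x,y])=0$. Hence $\xi F$ is a subcomplex of $F$. Put
\[L:=F/\xi F,\qquad M_i:=H_i(L).\]

\begin{proposition}\label{prop:sequences}
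There are exact sequences of bigraded $R$-modules
\begin{gather}
0\to\aaa(-2,-1)\to\hh_1\to M_1\to0,\label{eq:first}\\
0\to M_1(-2,-1)\to\hh_2\to S(-2,-N-2)\to0.\label{eq:second}
\end{gather}
\end{proposition}

\begin{proof}
With multiplication by $\xi$ as the differential, $F_0\to F_1\to\dots\to F_n$ is the Koszul complex of the regular sequence $x_1,\dots,x_n$. It is exact except at $F_n$, where the cokernel is $L_n=S(-n,-n)$. So multiplication by $\xi$ gives isomorphisms
\[L_j(-2,-1)\xrightarrow{\ \sim\ }\xi F_j\subseteq F_{j+1}\qquad(j\leq n-1),\]
and these anticommute with $\partial$. In particular $L_{n-1}$ is torsion-free. Since $L_n$ is a torsion module, the differential $L_n\to L_{n-1}$ is zero. It follows that
\[M_n=S(-n,-n),\qquad H_{j+1}(\xi F)\simeq M_j(-2,-1)\quad(j\leq n-1).\]
The long exact sequence of $0\to\xi F\to F\to L\to0$ therefore reads
\begin{equation}\label{eq:long}
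\hh_i\to M_i\to M_{i-2}(-2,-1)\to\hh_{i-1}\to M_{i-1}\qquad(i\leq n+1).
\end{equation}
By \eqref{eq:vanish}, we get $M_i\simeq M_{i-2}(-2,-1)$ for $4\leq i\leq n+1$. Recall that $n=2N+2$. Descending $N$ steps from $M_{n+1}=0$ and from $M_n=S(-n,-n)$, we find
\[M_3=0,\qquad M_2\simeq S(-2,-N-2).\]
Also $M_0=\aaa$. So the end of \eqref{eq:long} is
\[0\to M_1(-2,-1)\to\hh_2\to S(-2,-N-2)\xrightarrow{\ \delta\ }\aaa(-2,-1)\to\hh_1\to M_1\to0.\]

It remains to see that $\delta=0$. The element $\delta(1)$ has bidegree $(0,N+1)$ in $\aaa$, so it is the class of a polynomial $f(y)$ in the variables $y_i$ alone. Since $x_1$ annihilates $S$, we have $x_1f(y)\in I$. The substitution $x=y$ sends $I$ to zero. Therefore $y_1f(y)=0$, and $f=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:formula}}
Let $h_i\in\mathbb{Q}(s,t)$ be the bigraded Hilbert series of $\hh_i$, and consider the quadratic polynomial
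\[P(z):=h_0z^2-h_1z+h_2.\]
We know three of its values:
\[
P(1)=\frac{(1-st)^n}{(1-s)^n(1-t)^n},\qquad
P(s^2t)=\frac{s^2t^{N+2}}{(1-t)^n},\qquad
P(st^2)=\frac{s^{N+2}t^2}{(1-s)^n}.
\]
The first is the Euler characteristic of $F$. The second follows by eliminating the Hilbert series of $M_1$ between \eqref{eq:first} and \eqref{eq:second}. The third follows from the second by Lemma~\ref{lem:symmetry}. Lagrange interpolation now gives the leading coefficient:
\[
h_0=\frac{P(1)}{(1-s^2t)(1-st^2)}+\frac{g(s,t)-g(t,s)}{s-t},
\qquad\text{where}\quad g(s,t):=\frac{s^{N+1}t}{(1-s)^n(1-st^2)}.
\]
To obtain $\HS(\cc)$ we set $s=t$. The first summand becomes $(1+t)^n(1-t)^{-n}(1-t^3)^{-2}$. The second becomes
\[
(\partial_sg-\partial_tg)\big|_{s=t}
=g(t,t)\Bigl(\frac Nt+\frac n{1-t}-\frac{t^2}{1-t^3}\Bigr)
=\frac{t^{N+1}\bigl(N+nt+nt^2+(N+1)t^3\bigr)}{(1-t)^n(1-t^3)^2}.
\]
Their sum is the stated formula. The value of $(1-t)^{n+2}\HS(\cc)$ at $t=1$ is $(2^n+2n+2N+1)/9=(4^{N+1}+6N+5)/9$. This number is non-zero, so it is the degree. \qed

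\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Cohen-Macaulayness}
Write $T_i(M):=\Tor_i^R(M,K)$. For a non-zero finitely generated bigraded module $M$, these are finite dimensional bigraded vector spaces, and the projective dimension $\pd M$ is the largest $i$ with $T_i(M)\neq0$.

\begin{proposition}\label{prop:CM}
We have $\pd\aaa\leq n-2$. Consequently $\cc$ is Cohen-Macaulay of pure dimension $n+2$.
\end{proposition}

\begin{proof}
Let $d:=\max(\pd\aaa,\pd\hh_1)$, and suppose that $d\geq n-1$.

We first show that $\pd\hh_2\leq d-1$. Put $C_i:=F_i/\partial F_{i+1}$ and consider the exact sequences
\[
0\to\hh_1\to C_1\to I\to0,\qquad
0\to\partial F_2\to F_1\to C_1\to0,\qquad
0\to\hh_2\to C_2\to\partial F_2\to0.
\]
The first gives $\pd C_1\leq d$, and then the second gives $\pd\partial F_2\leq d-1$. By \eqref{eq:vanish}, the complex $F_n\to\dots\to F_2$ is a free resolution of $C_2$, so $\pd C_2\leq n-2\leq d-1$. The third sequence now gives $\pd\hh_2\leq d-1$.

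Sequence \eqref{eq:second} therefore yields
\[T_i(M_1)\simeq T_{i+1}(S)(0,-N-1)\qquad(i\geq d).\]
The Koszul resolution of $S$ shows that $T_j(S)=0$ for $j>n$ and that $T_n(S)=K(-n,0)$. Since $d+1\geq n$, we conclude that $T_{d+1}(M_1)=0$, and that $T_d(M_1)$ is either zero or a line in bidegree $(n,N+1)=(2N+2,N+1)$.

Sequence \eqref{eq:first} now gives an exact sequence
\[0\to T_d(\aaa)(-2,-1)\to T_d(\hh_1)\to T_d(M_1).\]
Let $a(s,t)$ and $b(s,t)$ be the bigraded Hilbert series of $T_d(\aaa)$ and $T_d(\hh_1)$. They are polynomials with non-negative coefficients, and
\[b=s^2t\,a+\varepsilon\,s^{2N+2}t^{N+1}\qquad\text{for some }\varepsilon\in\{0,1\}.\]
Both $a$ and $b$ are symmetric, by Lemma~\ref{lem:symmetry}. Exchanging $s$ and $t$ and subtracting gives
\[0=st(s-t)\,a+\varepsilon\,(st)^{N+1}\bigl(s^{N+1}-t^{N+1}\bigr),\]
that is,
\[a=-\varepsilon\,(st)^N\bigl(s^N+s^{N-1}t+\dots+t^N\bigr).\]
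As $a$ has non-negative coefficients, $\varepsilon=0$. Hence $a=b=0$, which contradicts the definition of $d$. Thus $\pd\aaa\leq d\leq n-2$.

For every maximal ideal $\mathfrak m$ of $\aaa$, the Auslander-Buchsbaum formula and Lemma~\ref{lem:dim}(a) now give
\[\depth\aaa_{\mathfrak m}\geq2n-(n-2)=n+2\geq\dim\aaa_{\mathfrak m}.\]
So $\aaa_{\mathfrak m}$ is Cohen-Macaulay of dimension $n+2$.
\end{proof}

\subsection{Normality and the polynomial $H(t)$}
Since $\cc$ has pure dimension $n+2$, Equation~\eqref{eq:tangent} and Lemma~\ref{lem:dim}(b) show that it is smooth outside a subset of codimension at least two. It is also Cohen-Macaulay, so by Serre's criterion \cite[Theorem 23.8]{Mat} it is normal, and in particular reduced.

Finally, take $\Gg=\Gg_2$. By Theorem~\ref{thm:formula},
\[(1-t)^{16}\,\HS(\cc)=\frac{(1+t)^{14}+6t^7+14t^8+14t^9+7t^{10}}{(1+t+t^2)^2}.\]
The numerator has coefficients
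\[1,\ 14,\ 91,\ 364,\ 1001,\ 2002,\ 3003,\ 3438,\ 3017,\ 2016,\ 1008,\ 364,\ 91,\ 14,\ 1.\]
Dividing by $1+t+t^2$ leaves
\[1,\ 13,\ 77,\ 274,\ 650,\ 1078,\ 1275,\ 1085,\ 657,\ 274,\ 77,\ 13,\ 1,\]
and dividing once more leaves
\[1,\ 12,\ 64,\ 198,\ 388,\ 492,\ 395,\ 198,\ 64,\ 12,\ 1.\]
These are the coefficients of $H(t)$, and $H(1)=(2^{14}+41)/9=1825$. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Positive characteristic}\label{sec:p}

The following statement is verified by computer for $5\leq p\leq1000$ in \cite{Goy}. For $p\geq7$, Cohen-Macaulayness and reducedness are also contained in \cite{SY}.

\begin{proposition}
Let $K$ be a field of characteristic $p\geq5$, and let $\Gg_2$ be defined over $K$ by a Chevalley basis. Then $\cc(\Gg_2)$ is Cohen-Macaulay and reduced, and its Hilbert series is $H(t)(1-t)^{-16}$.
\end{proposition}

\begin{proof}
We may assume that $K$ is algebraically closed. The proofs of Theorem~\ref{thm:formula} and Proposition~\ref{prop:CM} use only that $n$ is even, that $\kappa$ is invariant and non-degenerate, and that $\dim\cc\leq n+2$.

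In a Chevalley basis of $\Gg_2$, the form $\kappa$ has determinant $192$ on the Cartan subalgebra $\Hh$, and it pairs opposite root vectors to $\pm8$ or $\pm24$. So it is non-degenerate for $p\geq5$. Levy \cite{Lev} proved that the commuting variety of a reductive group $G$ in good characteristic is irreducible of dimension $\dim G+\operatorname{rank}G$, provided that the derived group is simply connected and the Lie algebra has a non-degenerate invariant symmetric form. This applies to $G_2$ for $p\geq5$ and gives $\dim\cc=16$. Hence $\cc$ is Cohen-Macaulay with the stated Hilbert series.

If $(x,y)$ is a basis of $\Hh$, then $\Zz(x,y)=\Hh$, so $(x,y)$ is a smooth point of $\cc$ by \eqref{eq:tangent}. An irreducible Cohen-Macaulay scheme with a smooth point is reduced.
\end{proof}

\end{document}
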